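\documentclass[oneside,a4paper,12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\gl}{\mathfrak{gl}}
\renewcommand{\sl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\renewcommand{\sp}{\mathfrak{sp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\qn}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{On tensor product subalgebras of quantum groups}
\author{Claude}
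\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Kronecker embedding $\gl_m\oplus\gl_n\to\gl_{mn}$ cannot be quantized, even if coproducts are ignored. For $m,n\geq 2$ and $q$ not a root of unity, no algebra homomorphism $U_q(\gl_m)\otimes U_q(\gl_n)\to U_q(\gl_{mn})$ turns the natural module into the tensor product of the two natural modules. This answers a question of Adsul, Sohoni and Subrahmanyam.

The obstruction can be detected on the weights of a representation. As examples, we show that it also applies to tensor product subalgebras of orthogonal and symplectic Lie algebras, to the inclusion $\so_{2n}\subset\gl_{2n}$, and to large families of plethysms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The action of $\gl_m\oplus\gl_n$ on $\C^m\otimes\C^n$ defines a homomorphism to $\gl_{mn}$. Together with its orthogonal and symplectic versions, it accounts for one of the families in Dynkin's classification of the maximal subalgebras of the classical Lie algebras \cite{Dyn57}. Its branching multiplicities are the Kronecker coefficients. A positive combinatorial rule for them is a long-standing goal, and it has a prominent place in geometric complexity theory \cite{BMS15}.

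For the diagonal embedding $\gl_n\to\gl_n\oplus\gl_n$ such a rule comes from quantum groups: the embedding is quantized by the coproduct, and crystal bases then yield the Littlewood--Richardson rule. So one would like to quantize the Kronecker embedding as well. Hayashi \cite{Hay92} used the square of the antipode to show that the inclusions of orthogonal and symplectic groups in $SL_N$ do not deform to homomorphisms of Hopf algebras. Referring to this work, Blasiak, Mulmuley and Sohoni \cite{BMS15} discard Hopf algebra homomorphisms for the Kronecker problem and construct a nonstandard quantum group instead, and Mulmuley \cite{Mul07} does the same for plethysms.

However, an algebra homomorphism is all that one needs in order to restrict modules, and arguments involving the antipode say nothing about those. Adsul, Sohoni and Subrahmanyam \cite[Sec.~1]{ASS09} raised the question whether there is an algebra homomorphism
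$$U_q(\gl_m)\otimes U_q(\gl_n)\longrightarrow U_q(\gl_{mn})$$
that quantizes the Kronecker embedding, and they suggested that there may be none. To our knowledge this has remained open, even for $m=n=2$.

The obvious tests do not decide the question. Each factor on its own maps to $U_q(\gl_{mn})$, by an iterated coproduct into a Levi subalgebra. Over $\C[[\hbar]]$ the desired homomorphism exists, because there the quantum group is isomorphic as an algebra to the undeformed one \cite{Dri90}. Commuting actions of the two factors on all symmetric and exterior powers of $\C^m\otimes \C^n$ are known from quantum Howe duality \cite{Zha03,CKM14}, and for $m=n=2$ such actions are constructed in \cite{ASS09} on all irreducible polynomial modules. Finally, no bound is known on the degrees of the images of the generators, so the problem is not a finite computation.

The goal of this article is to answer the question in all cases.

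\begin{theoremA}
Let $\Bbbk$ be a field of characteristic $0$, let $q\in\Bbbk^\times$ be not a root of unity, and let $m,n\geq2$. There is no $\Bbbk$-algebra homomorphism
$$U_q(\sl_m)\otimes U_q(\sl_n)\longrightarrow U_q(\gl_{mn})$$
under which the natural module $\Bbbk^{mn}$ restricts to $\Bbbk^m\otimes\Bbbk^n$.
\end{theoremA}

In particular this holds over $\C(q)$, which is the setting of \cite{ASS09}, and with $\gl_m,\gl_n$ in place of $\sl_m,\sl_n$. We assume nothing about coproducts, $*$-structures, triangular decompositions, integral forms or crystal lattices.

Our method is to follow a hypothetical homomorphism through families of infinite-dimensional modules, where determinants depend polynomially on the parameters. Although $q$ is not a root of unity, the contradiction appears only after specializing it to one. The sections contain the following.

In Section 2, we fix notation and recall three standard tools: the units of a quantum group, the projection onto a Levi subalgebra, and the finiteness of the unit equation.

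In Section 3, we study pairs $e,f$ in $U_q(\gl_2)\otimes U_q(\gl_2)$ that satisfy the same relations as the coproducts $\Delta(E),\Delta(F)$. We do not classify these pairs. Instead we show that on a suitable family of weight modules the determinant of $f$ is a unit, not only over $\Bbbk$ but over any ring of definition. Consequently $f$ cannot kill certain highest weight vectors, however we specialize $q$, and there is a dual statement for $e$.

In Section 4, we treat the case $m=n=2$. We induce a character from a parabolic subalgebra of $U_q(\gl_4)$ and specialize to $q^{2k}=-1$. On one weight space of rank two, the second copy of $U_q(\sl_2)$ then forces $e$ or $f$ of the first copy to vanish. This contradicts Section 3.

In Section 5, we deduce a criterion for an arbitrary representation of a semisimple Lie algebra: it has no quantization if its weights contain what we call a \emph{square}. Theorem A is the first example. Further examples are the tensor products of orthogonal and symplectic representations of dimension at least $4$, the exterior powers $\Lambda^a\Bbbk^n$ for $2\leq a\leq n-2$, the symmetric powers $S^a\Bbbk^n$ for $a\geq2$ and $n\geq5$, and all fundamental representations in types $D$ and $E$.

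\section{Preliminaries}

\subsection{Quantum groups}

Throughout, $\Bbbk$ has characteristic $0$ and $q\in\Bbbk^\times$ is not a root of unity. Homomorphisms survive an extension of scalars, so we may assume that $\Bbbk$ is algebraically closed. For an invertible element $z$ and $j\in\Z$ we put
$$\qn{z}=\frac{z-z^{-1}}{q-q^{-1}},\qquad [j]=\qn{q^j}.$$
For commuting invertible elements $x,z$ one has
\begin{equation}\label{eq:identity}
\qn{x}\qn{qzx^{-1}}+\qn{zx^{-2}}=\qn{qx}\qn{zx^{-1}}.
\end{equation}

Our conventions follow \cite{Jan96}. The algebra $U_q(\gl_N)$ has generators $E_i,F_i$ for $1\leq i<N$ and commuting invertible generators $L_1,\dots,L_N$. With $K_i=L_iL_{i+1}^{-1}$, the relations are
$$L_jE_iL_j^{-1}=q^{\delta_{j,i}-\delta_{j,i+1}}E_i,\quad L_jF_iL_j^{-1}=q^{\delta_{j,i+1}-\delta_{j,i}}F_i,\quad [E_i,F_j]=\delta_{ij}\qn{K_i},$$
together with the quantum Serre relations. The same presentation defines an algebra over any commutative ring in which $q$ and $q-q^{-1}$ are units. Over a field, this algebra has a triangular decomposition $U^-\otimes U^0\otimes U^+$, where $U^\pm$ are presented by the Serre relations. This is true also when $q$ is a root of unity with $q^2\neq1$, see \cite[Thm.~4.21]{Jan96}.

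For a semisimple Lie algebra $\h$ we fix an invariant form for which every $(\alpha,\alpha)$, $\alpha$ a root, is a positive integer, and we fix $q^{1/2}\in\Bbbk$. Then $U_q(\h)$ is generated by $E_\alpha,F_\alpha$ for the simple roots $\alpha$ and by $K_\mu$ for $\mu$ in the root lattice, with $q_\alpha=q^{(\alpha,\alpha)/2}$. A module is of \emph{type $1$} if it is spanned by weight vectors, where $K_\mu$ acts on a vector of weight $\nu$ by $q^{(\mu,\nu)}$. In simply laced types we take $(\alpha,\alpha)=2$. In the classical types we take the usual coordinates with $(\varepsilon_i,\varepsilon_j)=\delta_{ij}$.

The letter $\g$ always stands for one of $\gl_N,\so_N,\sp_N$. For $\so_N$ and $\sp_N$ we enlarge the Cartan part of $U_q(\g)$ so that it is generated by the $L_j=K_{\varepsilon_j}$ and their inverses. Lusztig's automorphisms act on the $L_j$ through the Weyl group. Together with the diagram automorphism in type $D$, they realize every permutation of the $L_j$, and for $\so_N,\sp_N$ also the inversion of any $L_j$.

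\begin{fact}\label{fact:units}
The units of $U_q(\g)$ are the nonzero scalar multiples of the monomials $\prod_jL_j^{m_j}$.
\end{fact}

Indeed, the filtration of \cite[Prop.~1.7]{DK90} has $U^0$ as its part of degree zero, and its graded algebra is a domain. Degrees are therefore additive, and every unit lies in the Laurent polynomial ring $U^0$.

\subsection{Levi subalgebras}\label{sec:levi}

Let $U=U_q(\g)$ and let $\eta=\sum_j\eta_j\varepsilon_j$ be dominant with $\eta_j\in\Z$. Pairing weights with $\eta$ defines a $\Z$-grading of $U$. Its part $U^\eta$ of degree zero is the centralizer of $\prod_jL_j^{\eta_j}$. Let $U_\eta\subset U^\eta$ be the Levi subalgebra, generated by $U^0$ and the $E_\alpha,F_\alpha$ with $(\eta,\alpha)=0$. By the triangular decomposition,
$$U^\eta=U_\eta\oplus I,\qquad I=U^\eta\cap UU^+_{>0}=U^\eta\cap U^-_{<0}U.$$
The two descriptions show that $I$ is a two-sided ideal of $U^\eta$. Hence the projection
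$$\pi_\eta:U^\eta\longrightarrow U_\eta$$
is an algebra homomorphism. It preserves weights and is the identity on $U^0$.

\subsection{Specialization}

\begin{lemma}\label{lem:special}
Let $R\subset\Bbbk$ be a finitely generated subring with $q\in R^\times$. Then there are an integer $k\geq1$, a field $\F$ and a homomorphism $R\to\F$ that sends $q^{2k}$ to $-1$.
\end{lemma}

\begin{proof}
By Lang's theorem \cite{Lan60}, the equation $u+v=1$ has only finitely many solutions in units of a finitely generated domain of characteristic $0$. The elements $u=-q^{2k}$ are pairwise distinct units, so $v=1+q^{2k}$ is a non-unit for some $k\geq 1$. Take for $\F$ the quotient by a maximal ideal containing it.
\end{proof}

\section{Diagonal pairs}\label{sec:pairs}

\subsection{Definition and examples}

Let $D\cong U_q(\gl_2)\otimes U_q(\gl_2)$ be the subalgebra of $U_q(\gl_4)$ generated by $E_1,F_1,E_3,F_3$ and all $L_j^{\pm1}$. It has a basis consisting of the monomials
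\begin{equation}\label{eq:pbw}
F_1^{a_1}F_3^{a_3}\;L_1^{m_1}\cdots L_4^{m_4}\;E_1^{c_1}E_3^{c_3}.
\end{equation}
We set $K=K_1K_3$.

\begin{definition}
A \emph{diagonal pair} consists of two elements $e,f\in D$ with
$$KeK^{-1}=q^2e,\qquad KfK^{-1}=q^{-2}f,\qquad [e,f]=\qn{K}.$$
A \emph{ring of definition} for the pair is a subring $R\subset\Bbbk$ that contains $q^{\pm1}$, $(q-q^{-1})^{-1}$ and the coefficients of $e$ and $f$ in the basis \eqref{eq:pbw}.
\end{definition}

Every monomial in $e$ has one more factor $E_i$ than it has factors $F_i$, and the reverse holds for $f$. So there are unique $\beta_i,\gamma_i\in R[L_1^{\pm1},\dots,L_4^{\pm1}]$ with
\begin{align*}
f&=F_1\beta_1+F_3\beta_3+(\text{monomials containing some }E_i),\\
e&=\gamma_1E_1+\gamma_3E_3+(\text{monomials containing some }F_i).
\end{align*}
We call them the \emph{linear coefficients} of the pair. Suppose that $w$ is a vector with $E_1w=E_3w=0$ on which $L_1,\dots,L_4$ act by $\mu=(\mu_1,\dots,\mu_4)$. Then
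\begin{equation}\label{eq:linear}
fw=\beta_1(\mu)F_1w+\beta_3(\mu)F_3w,\qquad eF_iw=\gamma_i(\mu)\qn{K_i}w\quad(i=1,3).
\end{equation}
These formulas only use the defining relations, so they remain valid after any specialization of $R$.

\begin{example}
The coproduct gives the diagonal pair $e=E_1+K_1E_3$, $f=F_1K_3^{-1}+F_3$. Its linear coefficients $\beta_1=K_3^{-1}$, $\beta_3=1$, $\gamma_1=1$, $\gamma_3=K_1$ are units.
\end{example}

We will show that a weak form of this property holds for every diagonal pair. The next example shows that it depends on the exact form of the relation $[e,f]=\qn K$. It is a deforming map in the sense of \cite{CZ90}.

\begin{example}\label{ex:square}
In $U_q(\gl_2)$ consider the central element
$$C=(q-q^{-1})^2F_1E_1+qK_1+q^{-1}K_1^{-1}=(q-q^{-1})^2E_1F_1+q^{-1}K_1+qK_1^{-1}.$$
For $e=E_1$ and $f=[2]^{-2}(C+qK_1+q^{-1}K_1^{-1})F_1$ we find
$$fe=\frac{C^2-(qK_1+q^{-1}K_1^{-1})^2}{(q^2-q^{-2})^2},\qquad ef=\frac{C^2-(q^{-1}K_1+qK_1^{-1})^2}{(q^2-q^{-2})^2}.$$
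So $e,f,K_1^2$ satisfy the relations of $U_{q^2}(\sl_2)$. On a highest weight vector with $K_1w=bw$ we have $fw=[2]^{-1}(b+b^{-1})F_1w$, and this vanishes for $b^2=-1$.
\end{example}

\subsection{A determinant}

Fix a diagonal pair $e,f$, a ring of definition $R$, a unit $t\in R^\times$ and an integer $k\geq1$. Let $b,x$ be indeterminates and put
$$x_j=xq^j,\qquad a_j=\qn{x_j}\qn{qbx_j^{-1}}\qquad(j\in\Z).$$
On the free $\Bbbk[b^{\pm1},x^{\pm1}]$-module $P$ with basis $(p_j)_{j\in\Z}$, the first factor of $D$ acts by
$$L_1p_j=tbx_j^{-1}p_j,\quad L_2p_j=tx_jp_j,\quad F_1p_j=p_{j+1},\quad E_1p_j=a_jp_{j-1}.$$
The relation $[E_1,F_1]=\qn{K_1}$ follows from \eqref{eq:identity}. This is the twisted localization of a Verma module, in the sense of Mathieu \cite{Mat00}. The second factor acts on the module $V_k$ with basis $v_0,\dots,v_k$ by
$$L_3v_i=q^{k-i}v_i,\quad L_4v_i=q^iv_i,\quad F_3v_i=v_{i+1},\quad E_3v_i=[i][k+1-i]v_{i-1},$$
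where $v_{-1}=v_{k+1}=0$.

The $D$-module $Y=P\otimes V_k$ is the direct sum of the submodules $Y_d$ over $\Bbbk[b^{\pm1},x^{\pm1}]$, $d\in\Z$, where $Y_d$ has the basis $p_{d-i}\otimes v_i$ for $0\leq i\leq k$. On $Y_d$ the element $K$ acts by $bx^{-2}q^{k-2d}$. Let $\mathbf f(x)$ be the matrix of $f:Y_0\to Y_1$ and $\mathbf e(x)$ the matrix of $e:Y_1\to Y_0$. These are square matrices with entries in $R[b^{\pm1},x^{\pm1}]$. The corresponding maps between $Y_d$ and $Y_{d+1}$ have the matrices $\mathbf f(xq^d)$ and $\mathbf e(xq^d)$.

\begin{lemma}\label{lem:product}
We have $\det\mathbf e(x)\,\det\mathbf f(x)=\prod_{i=0}^ka_{1-i}$.
\end{lemma}

\begin{proof}
Set $x=1$ and extend scalars to $\Bbbk(b)$. Then $a_0=0$, so the vectors $p_j\otimes v_i$ with $j\geq0$ span a submodule $Y'$. Its component $Y'_d$ is zero for $d<0$ and has dimension $\min(d,k)+1$ for $d\geq0$. We claim that the eigenvalues of $ef$ on $Y_d'$, counted with algebraic multiplicity, are
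\begin{equation}\label{eq:eigen}
[d-i+1]\,\qn{bq^{k-i-d}},\qquad 0\leq i\leq\min(d,k).
\end{equation}
For $d=0$ this holds because $e$ kills $Y_0'$. Let $d>0$. The operator $fe$ on $Y'_d$ has the same eigenvalues as $ef$ on $Y'_{d-1}$, with one additional zero if $d\leq k$. By induction, they are the $[d-i]\qn{bq^{k-i-d+1}}$ for $0\leq i\leq\min(d,k)$. On $Y_d'$ we have $ef=fe+\qn{bq^{k-2d}}$. Now \eqref{eq:identity}, applied to $q^{d-i}$ and $bq^{k-2i}$ in place of $x$ and $z$, gives \eqref{eq:eigen}.

For $d\geq k$ we have $Y_d'=Y_d$. Hence the Laurent polynomial $\det\mathbf e(x)\det\mathbf f(x)$ agrees with
$$\prod_{i=0}^k\qn{xq^{1-i}}\qn{bq^{k-i}x^{-1}}=\prod_{i=0}^k\qn{xq^{1-i}}\qn{bq^{i}x^{-1}}=\prod_{i=0}^ka_{1-i}$$
at the infinitely many points $x=q^d$, $d\geq k$. So the two are equal.
\end{proof}

The point is now that all of this product belongs to $e$.

\begin{lemma}\label{lem:invertible}
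The matrix $\mathbf f(x)$ is invertible over $R[b^{\pm1},x^{\pm1}]$.
\end{lemma}

\begin{proof}
In the factorial ring $\Bbbk[b^{\pm1},x^{\pm1}]$, the element $a_{1-i}$ is a unit times the product of the four primes $x\pm q^{i-1}$ and $x\pm bq^i$. Since $q$ is not a root of unity, the $4(k+1)$ primes obtained for $0\leq i\leq k$ are pairwise non-associate.

Reduce modulo one of the four primes dividing $a_{1-i}$. Then $E_1p_{1-i}=0$, so the vectors $p_j\otimes v_l$ with $j\geq1-i$ span a $D$-submodule. It meets $Y_1$ in rank $i+1$ and $Y_0$ in rank $i$. Hence $e:Y_1\to Y_0$ is not injective, and the prime divides $\det\mathbf e(x)$.

By Lemma \ref{lem:product}, it follows that $\det\mathbf f(x)$ is a unit of $\Bbbk[b^{\pm1},x^{\pm1}]$. So it is a monomial in $b,x$ times some $u\in R$. As $\det\mathbf e(x)$ has coefficients in $R$, the element $u$ divides in $R$ every coefficient of $\prod_ia_{1-i}$. The term of highest degree in $x$ of this product has the coefficient $(q-q^{-1})^{-2k-2}$, up to a sign and a power of $q$. Therefore $u\in R^\times$.
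\end{proof}

\subsection{The linear coefficients}

\begin{proposition}\label{prop:unimodular}
Let $e,f$ be a diagonal pair with ring of definition $R$. Let $t\in R^\times$ and $k\geq1$, and put $\mu=(tb,t,q^k,1)$. Then $\beta_1(\mu),\beta_3(\mu)$ generate the unit ideal of $R[b^{\pm1}]$, and so do $\gamma_1(\mu),\gamma_3(\mu)$.
\end{proposition}

\begin{proof}
For $x=1$, the vector $p_0\otimes v_0$ is killed by $E_1,E_3$ and has weight $\mu$. By \eqref{eq:linear}, the first column of $\mathbf f(1)$ has the entries $\beta_1(\mu),\beta_3(\mu),0,\dots,0$. This matrix is invertible over $R[b^{\pm1}]$ by Lemma \ref{lem:invertible}, which proves the first assertion.

Let $\tau$ be the anti-automorphism of $D$ that exchanges $E_i$ with $F_i$ and fixes all $L_j$. It permutes the basis \eqref{eq:pbw}. So $\tau(f),\tau(e)$ is again a diagonal pair with ring of definition $R$, and for this pair the roles of $\beta_i$ and $\gamma_i$ are exchanged.
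\end{proof}

\section{Commuting pairs in \texorpdfstring{$U_q(\gl_4)$}{Uq(gl4)}}\label{sec:gl4}

\subsection{Statement}

In this section $U=U_q(\gl_4)$. The Cartan generators of the two factors of a Kronecker embedding would be
$$K=L_1L_2^{-1}L_3L_4^{-1},\qquad K'=L_1L_2L_3^{-1}L_4^{-1}.$$
We grade $U$ by $\Z^2$, with $F_2$ in bidegree $(1,0)$, with $F_1,F_3$ in bidegree $(0,1)$, and with each $E_i$ in the bidegree opposite to $F_i$. For $u$ of bidegree $(l,d)$ we have
$$KuK^{-1}=q^{2l-2d}u,\qquad K'uK'^{-1}=q^{-2l}u.$$
As $q$ is not a root of unity, these two eigenvalues determine the bidegree. A homomorphism $U_q(\sl_2)\otimes U_q(\sl_2)\to U$ that sends the Cartan generators to $K$ and $K'$ therefore sends the remaining generators to elements with the following bidegrees:
\begin{equation}\label{eq:bidegree}
e:(0,-1),\qquad f:(0,1),\qquad e':(-1,-1),\qquad f':(1,1).
\end{equation}

\begin{theorem}\label{thm:gl4}
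There are no elements $e,f,e',f'\in U_q(\gl_4)$ with the bidegrees \eqref{eq:bidegree} such that
\begin{equation}\label{eq:relations}
[e,f]=\qn K,\qquad [e',f']=\qn{K'},\qquad [e,f']=[e',f]=0.
\end{equation}
\end{theorem}

For the rest of the section we assume that such elements exist. We begin with the choice of a specialization.

Take $\eta=\varepsilon_1+\varepsilon_2-\varepsilon_3-\varepsilon_4$ in Section \ref{sec:levi}. Then $U_\eta=D$ and $e,f\in U^\eta$, so $\bar e=\pi_\eta(e)$ and $\bar f=\pi_\eta(f)$ form a diagonal pair. Moreover,
\begin{equation}\label{eq:ideal}
e-\bar e,\ f-\bar f\ \in\ \sum U\,E_{i_1}\cdots E_{i_r},
\end{equation}
where the sum runs over all words in which the index $2$ occurs.

The algebra $U$ is the direct limit of the algebras defined by the same presentation over finitely generated subrings of $\Bbbk$. So we can choose a finitely generated ring of definition $R$ for $\bar e,\bar f$ with $\frac12\in R$, such that $e,f,e',f'$ lift to homogeneous elements over $R$ and \eqref{eq:relations}, \eqref{eq:ideal} hold over $R$. Choose $k\geq1$ and $R\to\F$ as in Lemma \ref{lem:special}. \emph{From now on we work over $\F$}, and we keep the names of all elements. In $\F$ we have $q^2\neq1$, $2\neq 0$ and $q^{2k}=-1$, hence
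\begin{equation}\label{eq:root}
[2k]=0,\qquad [k]\neq0.
\end{equation}

\subsection{An induced module}

Let $c$ be an indeterminate. Consider the Verma module over $\F[c^{\pm1}]$ with highest weight vector $v$, on which $L_1,\dots,L_4$ act by $(c,c,1,1)$. The vectors $F_1v$ and $F_3v$ are killed by all $E_i$. Let $M$ be the quotient by the submodule that they generate. In other words, $M$ is induced from a character of the parabolic subalgebra with Levi part $D$. As a bigraded space,
$$M\cong\big(U^-/(U^-F_1+U^-F_3)\big)\otimes_\F\F[c^{\pm1}].$$
So each component $M_{l,d}$ is a free $\F[c^{\pm1}]$-module, and it is zero unless $l,d\geq0$. For $l\geq0$, the component $M_{l,0}$ has the single basis vector $w_l=F_2^lv$. It has weight $(c,cq^{-l},q^l,1)$ and is killed by $E_1$ and $E_3$.

\begin{lemma}\label{lem:basis}
The vectors $F_1w_k$ and $F_3w_k$ form a basis of $M_{k,1}$.
\end{lemma}

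\begin{proof}
For $i\in\{1,3\}$ and $0\leq a\leq k$ put $y_{i,a}=F_2^{k-a}F_iF_2^av$. These vectors span $M_{k,1}$. We have $y_{i,0}=0$, and the Serre relations give $y_{i,a+1}=[2]y_{i,a}-y_{i,a-1}$. Hence $y_{i,a}=[a]y_{i,1}$. As $[k]\neq0$, the two vectors $y_{i,k}=F_iw_k$ already span. They are independent because $E_iF_jw_k=\delta_{ij}[k]w_k$ for $i,j\in\{1,3\}$.
\end{proof}

The following lemma is the only place where we use $e'$ and $f'$.

\begin{lemma}\label{lem:vanishing}
We have $fw_k=0$ or $eM_{k,1}=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:bidegree}, both $fw_k$ and $f'w_{k-1}$ lie in $M_{k,1}$, and both $e$ and $e'$ kill every $w_l$. Using \eqref{eq:relations} and \eqref{eq:root}, we compute
\begin{align*}
e\,fw_k&=[2k]\,w_k=0, & e\,f'w_{k-1}&=0,\\
e'fw_k&=0, & e'f'w_{k-1}&=\qn{c^2q^{2-2k}}\,w_{k-1}\neq0.
\end{align*}
Suppose that $fw_k\neq0$. The second row shows that $fw_k$ and $f'w_{k-1}$ are linearly independent over $\F(c)$. By Lemma \ref{lem:basis} they form a basis of $M_{k,1}\otimes\F(c)$. The first row shows that $e$ kills this basis. Since $M$ is free over $\F[c^{\pm1}]$, we get $eM_{k,1}=0$.
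\end{proof}

\subsection{Proof of Theorem \ref{thm:gl4}}

Specialize $M$ at $c=q^{k-1}$. Lemmas \ref{lem:basis} and \ref{lem:vanishing} remain true in the specialized module, and now
$$E_2w_k=[k]\qn{cq^{1-k}}\,w_{k-1}=0.$$
The $D$-submodule $S=Dw_k$ is spanned by the vectors $F_1^{a_1}F_3^{a_3}w_k$. Since $E_2$ commutes with $F_1$ and $F_3$, it kills $S$. Since $S$ is stable under $E_1$ and $E_3$, it is killed by every word in the $E_i$ in which $E_2$ occurs. By \eqref{eq:ideal}, the elements $e,f$ act on $S$ in the same way as $\bar e,\bar f$.

The vector $w_k$ has weight $\mu=(q^{k-1},q^{-1},q^k,1)$. With the linear coefficients of $\bar e,\bar f$, formula \eqref{eq:linear} gives
$$fw_k=\beta_1(\mu)F_1w_k+\beta_3(\mu)F_3w_k,\qquad eF_iw_k=[k]\,\gamma_i(\mu)\,w_k\quad(i=1,3).$$
Apply Proposition \ref{prop:unimodular} with $t=q^{-1}$, and map $R[b^{\pm1}]$ to $\F$ by $b\mapsto q^k$. We see that $\beta_1(\mu),\beta_3(\mu)$ are not both zero in $\F$, and that $\gamma_1(\mu),\gamma_3(\mu)$ are not both zero in $\F$. Hence $fw_k\neq0$ and $eM_{k,1}\neq0$. This contradicts Lemma \ref{lem:vanishing}. \qed

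\begin{remark}
The relations $[e,e']=[f,f']=0$ were not needed. Also, $\qn{K'}$ may be replaced in \eqref{eq:relations} by any nonzero Laurent polynomial in $K'$. One only has to make one of its coefficients a unit of $R$.
\end{remark}

\section{Quantization of representations}

\subsection{A criterion}

Let $\h$ be semisimple and let $\h\to\g$ be a homomorphism, where $\g$ is $\gl_N$, $\so_N$ or $\sp_N$. Write $V$ for the natural $\g$-module, regarded as an $\h$-module.

\begin{definition}
A \emph{quantization} of $\h\to\g$ is an algebra homomorphism $\phi:U_q(\h)\to U_q(\g)$ under which the natural module of $U_q(\g)$ becomes a module of type $1$ with the same character as $V$.
\end{definition}

This is only a condition on the Cartan part, and it determines $\phi$ there.

\begin{lemma}\label{lem:cartan}
Let $\phi$ be a quantization. Then the standard basis of the natural module consists of weight vectors for $U_q(\h)$. If $\nu_j$ denotes the $\h$-weight of the basis vector of $\g$-weight $\varepsilon_j$, then
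$$\phi(K_\mu)=\prod_jL_j^{(\mu,\nu_j)}.$$
\end{lemma}

\begin{proof}
By Fact \ref{fact:units} we have $\phi(K_\mu)=u\prod_jL_j^{m_j}$ with $u\in\Bbbk^\times$, which proves the first assertion. The composition of $\phi$ with the counit is a character of $U_q(\h)$. Any character kills all $E_\alpha,F_\alpha$ and hence sends each $K_\alpha$ to $\pm1$. So $u=\pm1$. On the basis vector of weight $\varepsilon_j$ we read off $uq^{m_j}=q^{(\mu,\nu_j)}$. Since $q$ is not a root of unity, $u=1$ and $m_j=(\mu,\nu_j)$.
\end{proof}

\begin{definition}
Let $\alpha,\alpha'$ be orthogonal simple roots of $\h$ with $(\alpha,\alpha)=(\alpha',\alpha')=2$. A \emph{square} in $V$ is an affine plane $\nu+\Q\alpha+\Q\alpha'$ in which the weights of $V$ are exactly
\begin{equation}\label{eq:square}
\nu,\quad\nu-\alpha,\quad\nu-\alpha',\quad\nu-\alpha-\alpha',
\end{equation}
each with multiplicity one.
\end{definition}

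The reflections in $\alpha$ and $\alpha'$ permute these four weights, so $(\nu,\alpha)=(\nu,\alpha')=1$.

\begin{theorem}\label{thm:criterion}
Suppose that $V$ has a square. If $\g$ is orthogonal or symplectic, suppose in addition that the square does not contain $0$. Then $\h\to\g$ has no quantization.
\end{theorem}

\begin{proof}
Assume that $\phi$ is a quantization. Choose $\xi$ in the root lattice of $\h$, orthogonal to $\alpha$ and $\alpha'$, such that $(\xi,\nu')\neq(\xi,\nu)$ for every weight $\nu'$ of $V$ outside the square. In the orthogonal and symplectic cases we can also arrange $(\xi,\nu)>0$. In these cases the basis vectors of $\g$-weight $-\varepsilon_j$ and $0$ have $\h$-weight $-\nu_j$ and $0$, by Lemma \ref{lem:cartan}.

Put $\eta_j=(\xi,\nu_j)$. Composing $\phi$ with an automorphism of $U_q(\g)$, we can permute the $\nu_j$ in the formula of Lemma \ref{lem:cartan}, and in the orthogonal and symplectic cases we can also change their signs. So we may assume that $\eta_1\geq\eta_2\geq\cdots$, that all $\eta_j\geq0$ in the latter cases, and that the weights \eqref{eq:square} are $\nu_{s+1},\dots,\nu_{s+4}$ in this order.

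Then $\eta=\sum_j\eta_j\varepsilon_j$ is dominant, and $\eta_j=(\xi,\nu)$ holds exactly for $s<j\leq s+4$. So the Levi subalgebra $U_\eta$ has a tensor factor $U_q(\gl_4)$ belonging to these four indices. Applying the counit to the other factors gives a homomorphism $\rho:U_\eta\to U_q(\gl_4)$.

The generators of $U_q(\h)$ belonging to $\alpha$ and $\alpha'$ generate a copy of $U_q(\sl_2)\otimes U_q(\sl_2)$ that commutes with $K_\xi$. Since $\phi(K_\xi)=\prod_jL_j^{\eta_j}$, its image lies in $U^\eta$. We obtain a homomorphism
$$\rho\circ\pi_\eta\circ\phi:\ U_q(\sl_2)\otimes U_q(\sl_2)\longrightarrow U_q(\gl_4).$$
By Lemma \ref{lem:cartan} and \eqref{eq:square}, it sends $K_\alpha$ to $L_1L_2^{-1}L_3L_4^{-1}$ and $K_{\alpha'}$ to $L_1L_2L_3^{-1}L_4^{-1}$. This contradicts Theorem \ref{thm:gl4}.
\end{proof}

\subsection{Example: tensor products}

\begin{proof}[Proof of Theorem A]
Let $\h=\sl_m\oplus\sl_n$ and $V=\Bbbk^m\otimes\Bbbk^n$, and mark the coordinates of the second summand by primes. For $\alpha=\varepsilon_1-\varepsilon_2$ and $\alpha'=\varepsilon_1'-\varepsilon_2'$, the four weights $\varepsilon_i+\varepsilon_j'$ with $i,j\in\{1,2\}$ form a square. Now apply Theorem \ref{thm:criterion}.
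\end{proof}

The same four weights form a square for orthogonal and symplectic factors of rank at least $2$, and there its plane does not contain $0$. With our normalization $(\varepsilon_i,\varepsilon_j)=\delta_{ij}$ in all three Lie algebras, we obtain:

\begin{corollary}
For $m,n\geq4$, none of the tensor product embeddings
$$\so_m\oplus\so_n\to\so_{mn},\qquad \sp_m\oplus\sp_n\to\so_{mn},\qquad \sp_m\oplus\so_n\to\sp_{mn}$$
has a quantization.
\end{corollary}

\subsection{Example: irreducible representations}

Let $V(\lambda)$ be the irreducible module of highest weight $\lambda$. As usual, we label the node $\alpha$ of the Dynkin diagram by $(\lambda,\alpha)$.

\begin{corollary}\label{cor:labels}
Let $\h$ be simply laced. Then $\h\to\gl(V(\lambda))$ has no quantization if the labelled Dynkin diagram contains one of the following full subdiagrams:
\begin{enumerate}[(i)]
\item $A_1\times A_1$ with labels $(1,1)$;
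\item $D_r$ for $r\geq3$, with the labels of $a\varepsilon_1$ for some $a\geq1$; for $r=3$ this means $A_3$ with labels $(0,a,0)$;
\item $A_4$ with labels $(a,0,0,0)$ for some $a\geq2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $J$ be the set of simple roots in the subdiagram. The weight spaces of $V(\lambda)$ with weights in $\lambda+\Q J$ form the irreducible module with the given labels for the corresponding Levi subalgebra. So it suffices to find a square in this module.

In case (i) the whole module is a square. In case (ii) its character is that of $S^a\Bbbk^{2r}$ minus that of $S^{a-2}\Bbbk^{2r}$. For $\alpha,\alpha'=\varepsilon_{r-1}\mp\varepsilon_r$, the weights $(a-1)\varepsilon_1\pm\varepsilon_{r-1}$ and $(a-1)\varepsilon_1\pm\varepsilon_r$ form a square. In case (iii) the module is $S^a\Bbbk^5$. For $\alpha=\varepsilon_1-\varepsilon_2$ and $\alpha'=\varepsilon_3-\varepsilon_4$, the weights $\varepsilon_i+\varepsilon_j+(a-2)\varepsilon_5$ with $i\in\{1,2\}$ and $j\in\{3,4\}$ form a square.
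\end{proof}

\begin{example}[Plethysms]\label{ex:plethysm}
Let $\h=\sl_n$. By (ii) there is no quantization for $\Lambda^a\Bbbk^n$ with $2\leq a\leq n-2$. By (iii) there is none for $S^a\Bbbk^n$ with $a\geq2$ and $n\geq5$. More generally, let $\lambda$ be a partition with $r\geq1$ nonzero parts, and let $n\geq r+4$. If $\lambda_r\geq2$, then (iii) applies to the nodes $r,\dots,r+3$. If $r\geq2$ and $\lambda_{r-1}=\lambda_r=1$, then (ii) applies to the nodes $r-1,r,r+1$.
\end{example}

\begin{example}[Types $D$ and $E$]
Let $\h$ be of type $D_n$ with $n\geq4$ or of type $E_6,E_7,E_8$, and let $\lambda$ be a positive multiple of a fundamental weight. Then (ii) always applies. For an inner node, take the node and two of its neighbours. For an end node, take the path to the branch node and the two remaining neighbours of the branch node.

In particular, $\so_{2n}\subset\gl_{2n}$ has no quantization for $n\geq4$. The same holds for $n=3$ by (ii) and for $n=2$ by Theorem A. For this inclusion, with equal parameters on both sides, we have thus removed the hypothesis in \cite{Hay92} that coproducts are preserved.
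\end{example}

\section{Outlook}

Theorem A settles the question for the Kronecker embedding. Some neighbouring questions are not decided by our arguments:
\begin{enumerate}
\item We have used the same parameter $q$ in the source and in the target. Example \ref{ex:square} shows that new homomorphisms appear when this is relaxed, and that their linear coefficients can vanish. Is there a homomorphism $U_{q^2}(\sl_2)\otimes U_{q^2}(\sl_2)\to U_q(\gl_4)$ under which the natural module stays irreducible?
\item For fixed $\lambda\neq(1)$ and large $n$, Example \ref{ex:plethysm} leaves out the partitions whose last part is $1$ and whose previous part is at least $2$. Some of them are covered by Corollary \ref{cor:labels}, but $(2,1)$ is not. Does Theorem \ref{thm:criterion} extend to planes in which the four weights have higher multiplicity?
\item Proposition \ref{prop:unimodular} describes only the linear coefficients of a diagonal pair. Is every diagonal pair obtained from the coproduct by an automorphism of $U_q(\gl_2)\otimes U_q(\gl_2)$?
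\end{enumerate}

\end{document}
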